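\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\expl}{expl}
\newcommand{\srm}{\sigma_{\mathrm{rm}}}
\newcommand{\cI}{\mathcal{I}}

\title{A Short Proof of the CFR$^+$ Bound with Alternating Updates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
CFR$^+$ is a standard method for approximating equilibria of two-player
zero-sum imperfect information games. Burch, Moravcik, and Schmid established
its error bound under alternating updates, using an induction over actions, an
induction over information sets, and two earlier regret bounds. We prove the
same bound from the definitions, using one telescoping identity on the game
tree and two elementary inequalities about regret-matching.
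\end{abstract}

\section{Introduction}

CFR$^+$ \citep{tammelin14} changes counterfactual regret minimisation, or CFR
\citep{zinkevich07}, in three ways: stored regrets are clipped at zero, later
strategies count for more in the average, and the players take turns updating.
\citet{tammelin15} stated an $O(1/\sqrt t)$ bound on its exploitability after
$t$ iterations, but \citet{farina19} noticed that the argument does not cover
the third change.

\citet{burch19} closed the gap by showing that an update cannot lower the
utility of the player who makes it. They prove this for a single decision by
case analysis and an induction over actions (their Lemmas 2 and 4 and
Theorem~5), and extend it to the game by an induction over information sets
(Lemma~6 and Theorem~7). To reach the exploitability bound (Theorem~8), they
build two sequences of repeated strategy profiles and apply two outside
results: the regret decomposition of \citet{zinkevich07} and the weighted
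regret bound of \citet{tammelin15}.

Later work has sharpened the single-decision step. \citet{grandclement22}
quantify the gain from alternation for a conic relative of
regret-matching$^+$, \citet{anagnostides25} bound the one-step improvement of
regret-matching$^+$ from below, and \citet{li26} give a closed form for it.
\citet{nguyen26} obtain faster rates for predictive variants in matrix games.
As far as we know, the passage from a single decision to the CFR$^+$ bound for
extensive form games has not been shortened.

Our starting point is that the regret decomposition and the improvement
property come from the same identity, evaluated at different strategies. At a
best response it gives the decomposition, and at the next iterate it gives the
improvement. We therefore argue about the game tree only once, by telescoping
along a play. Each iteration's contribution to exploitability is then bounded
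by the change in a linear function of the stored regrets, and summing these
changes proves the theorem. Both inductions, the repeated sequences, and the
appeals to outside results disappear.

The contribution is this arrangement, as the tools themselves are known. The
identity is the performance difference lemma of \citet{kakade02}, a familiar
route to policy improvement in Markov decision processes. \citet{tian20} give
a version for imperfect information games, and \citet[Lemma~E.1]{bai22} derive
the CFR decomposition by a related argument. The idea of proving improvement
belongs to \citet{burch19}. Using non-negative stored regrets to handle
increasing weights goes back to \citet{tammelin15}; see also \citet{brown19}
and \citet{grandclement22}. Everything we need from these works is proved
below.

\section{Definitions}

The setting is that of \citet{burch19}, with lighter notation. Vector
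inequalities are componentwise, and $\|\cdot\|$ is the Euclidean norm.

\subsection{Regret-Matching and Regret-Matching$^+$}

Let $A$ be a finite set of actions. For $s\in\mathbb{R}^A$, let $s^+$ have
entries $\max(s_a,0)$, and define the policy
\[
  \srm(s) := \begin{cases}
    s^+/(\mathbf{1}\cdot s^+) & \text{if } s^+\ne 0,\\
    \mathbf{1}/|A| & \text{if } s^+=0.
  \end{cases}
\]
Regret-matching \citep{hart00} and regret-matching$^+$ \citep{tammelin14} both
store a vector $s^i$, starting from $s^0=0$. At time $i$ they play
$\srm(s^i)$, observe action values $v^i$, and form the instantaneous regrets
$g^i_a:=v^i_a-\srm(s^i)\cdot v^i$. Regret-matching then sets
$s^{i+1}:=s^i+g^i$, while regret-matching$^+$ sets $s^{i+1}:=(s^i+g^i)^+$. In
both cases,
\begin{equation}\label{eq:update}
  \srm(s^i)\cdot g^i=0,\qquad
  (s^{i+1})^+=(s^i+g^i)^+,\qquad
  g^i\le s^{i+1}-s^i.
\end{equation}

\subsection{Extensive Form Games}

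A game is a finite tree of histories $h$, with root $\emptyset$ and leaves
$Z$. Taking action $a$ at $h$ leads to $ha$, and $h\sqsubseteq z$ means that
$h$ is a prefix of $z$. At each non-terminal history, one of Player 1,
Player 2, or chance acts. Leaves have utilities $u_1(z)=-u_2(z)$, with
range\footnote{The statement in \citet{burch19} prints $u_1(y)-u_2(z)$ here.
This is a misprint: that maximum is $2\max_z u_1(z)$, which can be negative.
The regret bound used in their proof is in terms of the range.}
\[
  l:=\max_{y,z\in Z}\bigl(u_1(y)-u_1(z)\bigr).
\]
The histories where Player $p$ acts are partitioned into information sets
$I\in\cI_p$, and all histories in $I$ have the same actions $A(I)$. Let
$\cI:=\cI_1\cup\cI_2$ and $k:=\max_{I\in\cI}|A(I)|$.

A strategy $\sigma_p$ assigns a distribution $\sigma_p(I)$ over $A(I)$ to each
$I\in\cI_p$. For a profile $\sigma=(\sigma_1,\sigma_2)$, we write
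$\sigma_{-p}$ for the strategy of $p$'s opponent, and $\sigma(h)$ for the
action distribution at $h$, which is fixed by the game if chance acts there.
The probability of reaching $h$ factors as
$\pi^\sigma(h)=\pi^{\sigma_p}(h)\,\pi^\sigma_{-p}(h)$. The first factor is the
product of Player $p$'s action probabilities on the way to $h$, and the second
is the product for the opponent and chance.

We assume perfect recall: all histories in $I\in\cI_p$ are preceded by the
same sequence of Player $p$ information sets and actions. In particular, no
play visits an information set twice. It follows that $\pi^{\sigma_p}(h)$ has
a common value $\pi^{\sigma_p}(I)$ for $h\in I$, and that
\begin{equation}\label{eq:mass}
  \sum_{h\in I}\pi^\sigma_{-p}(h)\le 1,
\end{equation}
because this sum is the probability of visiting $I$ when Player $p$ always
takes the actions leading to it.

Let $V^\sigma_p(h)$ be Player $p$'s expected utility when play starts at $h$
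and follows $\sigma$. Thus $V^\sigma_p(z)=u_p(z)$ at a leaf, and elsewhere
\begin{equation}\label{eq:value}
  V^\sigma_p(h)=\sum_a\sigma(h)_a\,V^\sigma_p(ha).
\end{equation}
The expected utility of the profile is $u_p(\sigma):=V^\sigma_p(\emptyset)$,
and its exploitability is
\[
  \expl(\sigma):=\max_{\tau_1,\tau_2}
  \bigl(u_1(\tau_1,\sigma_2)+u_2(\sigma_1,\tau_2)\bigr).
\]

As usual for CFR, an average $\sum_i\lambda_i\sigma^i_p$ of strategies is the
mixture that draws $i$ with probability $\lambda_i$ before play and then
follows $\sigma^i_p$. Expected utility is linear in such averages.
Implementations store the equivalent strategy whose distribution at $I$ is
proportional to $\sum_i\lambda_i\pi^{\sigma^i_p}(I)\,\sigma^i_p(I)$.

\subsection{CFR and CFR$^+$}

The counterfactual value of action $a$ at $I\in\cI_p$ is
$v^\sigma(I)_a:=\sum_{h\in I}\pi^\sigma_{-p}(h)V^\sigma_p(ha)$. By
Equation~\ref{eq:value}, the corresponding instantaneous regret is
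\begin{equation}\label{eq:g}
  g^\sigma(I)_a:=v^\sigma(I)_a-\sigma_p(I)\cdot v^\sigma(I)
  =\sum_{h\in I}\pi^\sigma_{-p}(h)\bigl(V^\sigma_p(ha)-V^\sigma_p(h)\bigr).
\end{equation}
Every $V^\sigma_p(h)$ is an average of leaf utilities, so
Equation~\ref{eq:mass} gives $|g^\sigma(I)_a|\le l$.

CFR runs regret-matching at every information set, and CFR$^+$ runs
regret-matching$^+$. We write $s^i(I)$ for the stored vectors and
$\sigma^i_p(I):=\srm(s^i(I))$ for the current strategies. With alternating
updates, Player 2 responds to the strategy that Player 1 has just computed:
\begin{equation}\label{eq:alt}
  g^i(I):=\begin{cases}
    g^{(\sigma^i_1,\sigma^i_2)}(I) & \text{if } I\in\cI_1,\\
    g^{(\sigma^{i+1}_1,\sigma^i_2)}(I) & \text{if } I\in\cI_2.
  \end{cases}
\end{equation}

\section{Theoretical Results}

We begin by expressing the effect of any change of strategy in terms of
instantaneous regrets. Given a Player $p$ strategy $\tau$ and a vector
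$x(I)\in\mathbb{R}^{A(I)}$ for each information set, let
\[
  \langle\tau,x\rangle:=\sum_{I\in\cI_p}\pi^\tau(I)\;\tau(I)\cdot x(I).
\]
This is linear in $x$. Its coefficients are non-negative, and those belonging
to any one information set sum to at most 1.

\begin{lemma}\label{lem:tree}
Let $\sigma$ be a profile, and let $\rho$ be obtained from it by replacing
Player $p$'s strategy with $\tau$. Then
$u_p(\rho)-u_p(\sigma)=\langle\tau,g^\sigma\rangle$.
\end{lemma}

\begin{proof}
Write $V=V^\sigma_p$. Telescoping along the path to a leaf $z$ gives
\[
  u_p(z)-u_p(\sigma)=\sum_{ha\sqsubseteq z}\bigl(V(ha)-V(h)\bigr).
\]
Taking the expectation over a play of $\rho$,
\[
  u_p(\rho)-u_p(\sigma)
  =\sum_{h\notin Z}\pi^\rho(h)\sum_a\rho(h)_a\bigl(V(ha)-V(h)\bigr).
\]
If Player $p$ does not act at $h$, then $\rho(h)=\sigma(h)$ and the inner sum
is zero by Equation~\ref{eq:value}. If $h\in I\in\cI_p$, then
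$\rho(h)=\tau(I)$ and $\pi^\rho(h)=\pi^\tau(I)\pi^\sigma_{-p}(h)$. By
Equation~\ref{eq:g}, the histories in $I$ together contribute
$\pi^\tau(I)\,\tau(I)\cdot g^\sigma(I)$.
\end{proof}

For the rest of the paper, fix arbitrary strategies $\tau_1$ and $\tau_2$ for
the two players. Their total payoff against the strategies that iteration $i$
adds to the average is
\[
  \gamma^i:=u_1(\tau_1,\sigma^i_2)+u_2(\sigma^{i+1}_1,\tau_2).
\]
By Equation~\ref{eq:alt}, three instances of Lemma~\ref{lem:tree} are
\begin{align*}
  \langle\tau_1,g^i\rangle
    &=u_1(\tau_1,\sigma^i_2)-u_1(\sigma^i_1,\sigma^i_2),\\
  \langle\tau_2,g^i\rangle
    &=u_2(\sigma^{i+1}_1,\tau_2)-u_2(\sigma^{i+1}_1,\sigma^i_2),\\
  \langle\sigma^{i+1}_1,g^i\rangle
    &=u_1(\sigma^{i+1}_1,\sigma^i_2)-u_1(\sigma^i_1,\sigma^i_2).
\end{align*}
Adding the first two, subtracting the third, and using $u_1+u_2=0$, we get
\begin{equation}\label{eq:gap}
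  \gamma^i=\langle\tau_1,g^i\rangle+\langle\tau_2,g^i\rangle
           -\langle\sigma^{i+1}_1,g^i\rangle.
\end{equation}
The last term is the improvement term of \citet{burch19}. In this form it is
already a sum over information sets with non-negative weights, so its sign can
be checked at each information set separately.

\subsection{Regret-Matching and Regret-Matching$^+$ Properties}

We need two inequalities, and both come from the orthogonality of $s^+$ and
$g$. The first is Theorem~5 of \citet{burch19}. We use the sign observation of
their Lemma~4, but sum it over all actions before normalising. The second is
the usual step in the argument of \citet{blackwell56}.

\begin{lemma}\label{lem:local}
If $s,g\in\mathbb{R}^A$ satisfy $\srm(s)\cdot g=0$, then
\[
  \text{\upshape(a)}\quad \srm(s+g)\cdot g\ge 0,
  \qquad\qquad
  \text{\upshape(b)}\quad \|(s+g)^+\|^2\le\|s^+\|^2+\|g\|^2.
\]
\end{lemma}

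\begin{proof}
The vector $s^+$ is a multiple of $\srm(s)$, so $s^+\cdot g=0$.

(a) Taking the positive part is monotone, so $(s_a+g_a)^+g_a\ge s_a^+g_a$ for
every $a$. Summing gives $(s+g)^+\cdot g\ge0$, and if $(s+g)^+\ne0$ we are done
by normalising. Otherwise $s+g\le0$, so $\|s^+\|^2=s^+\cdot(s+g)\le0$. Then
$\srm(s+g)$ and $\srm(s)$ are both uniform, and $\srm(s+g)\cdot g=0$.

(b) Since $(s_a+g_a)^+\le|s_a^++g_a|$, we have
$\|(s+g)^+\|^2\le\|s^++g\|^2=\|s^+\|^2+\|g\|^2$.
\end{proof}

\subsection{CFR and CFR$^+$ Properties}

We now charge each $\gamma^i$ to the stored vectors, through the quantity
\[
  \Phi^i:=\langle\tau_1,s^i\rangle+\langle\tau_2,s^i\rangle.
\]

\begin{lemma}\label{lem:step}
In CFR or CFR$^+$ with alternating updates, for all $i\ge0$,
\[
  \gamma^i\le\Phi^{i+1}-\Phi^i
  \qquad\text{and}\qquad
  \Phi^i\le|\cI|\,l\sqrt{ki}.
\]
\end{lemma}

\begin{proof}
By Equation~\ref{eq:update}, Lemma~\ref{lem:local} applies to every update at
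every information set. Part (a) gives $\sigma^{i+1}_1(I)\cdot g^i(I)\ge0$ for
all $I\in\cI_1$, so $\langle\sigma^{i+1}_1,g^i\rangle\ge0$. Therefore
\begin{align*}
  \gamma^i&\le\langle\tau_1,g^i\rangle+\langle\tau_2,g^i\rangle
     &&\text{by Eq.~\ref{eq:gap}}\\
  &\le\Phi^{i+1}-\Phi^i
     &&\text{by } g^i\le s^{i+1}-s^i.
\end{align*}
By part (b), each update adds at most $kl^2$ to $\|s(I)^+\|^2$, which starts
at zero. Every entry of $s^i(I)$ is thus at most $l\sqrt{ki}$, and so is the
contribution of each information set to $\Phi^i$.
\end{proof}

Summing over $i<t$ already bounds the exploitability of the uniform averages
of $\sigma^1_1,\dots,\sigma^t_1$ and $\sigma^0_2,\dots,\sigma^{t-1}_2$ by
$|\cI|\,l\sqrt{k/t}$, for either algorithm. For the weighted average we use
one more fact: CFR$^+$ has $s^i\ge0$, and hence $\Phi^i\ge0$.

\begin{theorem}[{\citealp[Theorem~8]{burch19}}]\label{thm:main}
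After $t\ge1$ iterations of CFR$^+$ with alternating updates, the weighted
averages
\[
  \bar\sigma_1:=\frac{2}{t^2+t}\sum_{i=1}^{t}i\,\sigma^i_1,
  \qquad
  \bar\sigma_2:=\frac{2}{t^2+t}\sum_{i=0}^{t-1}(i+1)\,\sigma^i_2
\]
satisfy $\expl(\bar\sigma_1,\bar\sigma_2)\le2|\cI|\,l\sqrt{k/t}$.
\end{theorem}

\begin{proof}
The strategies $\sigma^{i+1}_1$ and $\sigma^i_2$ have the same weight, so
\begin{align*}
  u_1(\tau_1,\bar\sigma_2)+u_2(\bar\sigma_1,\tau_2)
  &=\frac{2}{t^2+t}\sum_{i=0}^{t-1}(i+1)\,\gamma^i
     &&\text{by linearity}\\
  &\le\frac{2}{t^2+t}\sum_{i=0}^{t-1}(i+1)(\Phi^{i+1}-\Phi^i)
     &&\text{by Lemma~\ref{lem:step}}\\
  &=\frac{2}{t^2+t}\Bigl(t\,\Phi^t-\sum_{i=0}^{t-1}\Phi^i\Bigr)\\
  &\le\frac{2\,\Phi^t}{t+1}
     &&\text{by }\Phi^i\ge0\\
  &\le2|\cI|\,l\sqrt{k/t}
     &&\text{by Lemma~\ref{lem:step}}.
\end{align*}
Maximising over $\tau_1$ and $\tau_2$ gives the result.
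\end{proof}

\section{Conclusions}

The CFR$^+$ exploitability bound, with its original constant and for all
finite two-player zero-sum games with perfect recall, follows from one
identity about the game tree and two inequalities about a single update.
Alternation adds little to the analysis. Beyond what simultaneous updates
already require, it costs one more substitution into Lemma~\ref{lem:tree} and
the sign check in Lemma~\ref{lem:local}(a).

Because Lemma~\ref{lem:step} holds at each iteration, the argument is not tied
to linear weights. If $0\le w_1\le\dots\le w_t$ have sum $W>0$, then for
CFR$^+$
\[
  \sum_{i=1}^t w_i(\Phi^i-\Phi^{i-1})
  =w_t\Phi^t-\sum_{i=1}^{t-1}(w_{i+1}-w_i)\Phi^i\le w_t\Phi^t.
\]
Giving weight $w_i/W$ to $\sigma^i_1$ and $\sigma^{i-1}_2$ therefore yields
exploitability at most $(w_t/W)\,|\cI|\,l\sqrt{kt}$. This is the bound for
non-decreasing weights stated by \citet[Theorem~1]{brown19}, here with
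alternating updates accounted for.

\end{document}
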